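\documentclass[reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\BL}{\mathrm{BL}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Singular diffusions with summable weights]{Mean-field limit of singular interacting diffusions with summable weights and measure initial data}
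\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove mean-field limits for non-exchangeable diffusions with singular kernels, signed weights that are only bounded in $l^1$, and initial positions of possibly infinite entropy. For the stochastic vortex model we obtain a necessary and sufficient condition. If the initial configurations converge weakly to any finite signed measure, then the empirical vorticity converges to the solution of the 2D Navier--Stokes equation if and only if the largest circulation tends to zero. The convergence is uniform in time in self-similar variables.

The main estimate bounds the Fisher information of every marginal of the system by its number of particles, without symmetry or smallness assumptions. To prove it we order the particles by weight, which makes the entropy hierarchy triangular, and then apply Nash's entropy--moment argument. It holds for a scale-critical class of kernels in every dimension. For supercritical kernels we show that $l^2$ weights always suffice for subsequential limits.
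\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study the behaviour for large $N$ of the following diffusions in $\R^d$, $d\ge2$:
\begin{equation}\label{IPS}
\mathrm dX_i=\frac1N\sum_{j\ne i}w_j^NK(t,X_i-X_j)\ud t+\sqrt2\ud B_i,\qquad i=1,\dots,N.
\end{equation}
The $B_i$ are standard Brownian motions, independent of each other and of the initial positions. The kernel $K$ is singular. The weights $w_j^N$ are deterministic real numbers, so the particles are not exchangeable. The model case is the stochastic vortex model, in which $d=2$, $w_j^N/N$ is the circulation of the $j$-th vortex, and $K$ is the Biot--Savart kernel
\begin{equation}\label{BS}
K(x)=\frac1{2\pi}\frac{x^\perp}{|x|^2}.
\end{equation}
Given a second family of weights $\tilde w_j^N$, put $m_j=w_j^N/N$, $\tilde m_j=\tilde w_j^N/N$ and
\[
\mu_N(t)=\sum_{j=1}^Nm_j\delta_{X_j(t)},\qquad \tilde\mu_N(t)=\sum_{j=1}^N\tilde m_j\delta_{X_j(t)}.
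\]
The expected limit of $(\mu_N,\tilde\mu_N)$ solves
\begin{equation}\label{PDE}
\partial_tv=\Delta v-\dv(v\,K*v),\qquad \partial_tg=\Delta g-\dv(g\,K*v).
\end{equation}
For the kernel \eqref{BS}, these are the vorticity form of the Navier--Stokes equation and the equation of a passive scalar.

Wang, Zhao and Zhu \cite{WZZ} proved that the limit points of $(\mu_N,\tilde\mu_N)$ solve \eqref{PDE} under three kinds of assumptions. The weights are bounded in normalized $l^r$ for some $r>1$, and the admissible singularity of $K$ decreases with $r$. The initial law has entropy and moments of order $N$. The limiting initial data belong to $L^1$. For the vortex model they need $r>2$, and $r\ge3$ for convergence of the whole sequence.

We remove the entropy, moment and $L^1$ assumptions for all their kernels. For the vortex model, and for a scale-critical class of kernels, we also reach $r=1$.

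\subsection{Main results}
Let $\cM(\R^d)$ be the space of finite signed measures. Weak convergence refers to bounded continuous test functions. We equip $\cM(\R^d)$ with the norm
\[
\|\mu\|_{\BL}=\sup\{\langle\varphi,\mu\rangle:\ |\varphi|\le1,\ \operatorname{Lip}\varphi\le1\}.
\]
The vortex model is well posed from distinct initial points, and the vorticity equation is well posed for initial data in $\cM(\R^2)$; see Theorem \ref{known}.

\begin{theorem}[Stochastic vortex model]\label{vortex}
Let $K$ be the kernel \eqref{BS}. For each $N$, take any real circulations $m_1,\dots,m_N$ and any distinct points $X_1(0),\dots,X_N(0)$ in $\R^2$. Suppose that $\mu_N(0)$ converges weakly to some $v_0\in\cM(\R^2)$, and let $v$ be the solution of the vorticity equation with initial value $v_0$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\max_j|m_j|\to0$ as $N\to\infty$.
\item[(ii)] $\E\sup_{t\le T}\|\mu_N(t)-v_t\|_{\BL}\to0$ for every $T>0$.
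\item[(iii)] For some $T>0$, $\operatorname{Var}\langle\varphi,\mu_N(t)\rangle\to0$ for all $t\le T$ and all bounded Lipschitz $\varphi$.
\end{enumerate}
\end{theorem}

No bound on the weights is assumed, since weak convergence already forces $\sup_N\sum_j|m_j|<\infty$. Vortex sheets, large atoms and deterministic grids are all allowed. Random data are covered by conditioning. For example, i.i.d.\ pairs $(w_j,X_j(0))$ satisfy the hypotheses and (i) almost surely if $\E|w_1|<\infty$ and the law of $X_1(0)$ has no atoms.

Let $\mathcal R_\lambda\mu$ denote the image of $\mu$ under $x\mapsto x/\lambda$.

\begin{corollary}\label{cor}
In the setting of Theorem \ref{vortex}, assume {\rm(i)}.
\begin{enumerate}
\item[(a)] We have $\sup_{t\ge0}\E\|\mathcal R_{\sqrt{1+t}}(\mu_N(t)-v_t)\|_{\BL}\to0$.
\item[(b)] Fix $n$, and let $i_1,\dots,i_n$ be distinct indices, depending on $N$, with $X_{i_l}(0)\to y_l$. Then the paths $(X_{i_1},\dots,X_{i_n})$ converge in law on every $[0,T]$ to independent solutions of $\mathrm dY_l=(K*v_t)(Y_l)\ud t+\sqrt2\ud B_l$, $Y_l(0)=y_l$.
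\end{enumerate}
\end{corollary}

We turn to general kernels on a fixed interval $[0,T]$. Write $L^p_q=L^q([0,T],L^p(\R^d))$. Let $\cL_\sigma$ be the set of finite sums of functions, each of which lies in some $L^p_q$ with $\frac dp+\frac2q\le\sigma$ and $q<\infty$. Thus $\cL_1$ is the Ladyzhenskaya--Prodi--Serrin class. Put $c_j=|m_j|+|\tilde m_j|$. We use the following conditions, where $1\le r<\infty$.
\begin{description}
\item[$(\mathbb W_r)$] $\sup_N\frac1N\sum_j(Nc_j)^r<\infty$ and $\max_jc_j\to0$. The second requirement is automatic if $r>1$.
\item[$(\mathbb I)$] $\lim_{R\to\infty}\sup_N\sum_jc_j\PP(|X_j(0)|>R)=0$, and $(\mu_N(0),\tilde\mu_N(0))$ converges in probability to some deterministic $(v_0,g_0)\in\cM(\R^d)^2$.
\item[$(\mathbb K)$] $K=K_1+K_2$ with $\dv K_1\in\cL_2$ and $K_2\in\cL_1$, and one of the following holds:
\begin{enumerate}
\item[(A)] $K_1\in L^\infty([0,T],L^{d,\infty}(\R^d))$ and $r=1$;
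\item[(B)] $K_1\in\cL_\sigma$ for some $\sigma\in(1,2)$, and $r>\frac4{4-\sigma}$.
\end{enumerate}
\end{description}
In case (B), $r=2$ is always sufficient.

As in \cite{WZZ}, the particle system is solved by regularization.

\begin{definition}
Let $X^{N,\delta}$ solve \eqref{IPS} with the mollified kernel $K_\delta$ of Section \ref{sec:kernel}. An \emph{approximable solution} is a limit in law in $C([0,T],\R^{dN})$ of $X^{N,\delta_n}$, for some sequence $\delta_n\to0$.
\end{definition}

Proposition \ref{exist} shows that approximable solutions exist for every initial law and are weak solutions of \eqref{IPS}. Below, $I(\rho)=\int|\nabla\rho|^2/\rho$ is the Fisher information.

\begin{definition}\label{def:sol}
A pair $(v,g)\in C([0,T],\cM(\R^d))^2$ is a \emph{solution} of \eqref{PDE} if it is bounded in total variation, $v_t,g_t\in L^1$ for a.e.\ $t$, the function $(|v|+|g|)(|K|*|v|)$ is integrable on $[0,T]\times\R^d$, and \eqref{PDE} holds in the sense of distributions. It is \emph{regular} if $|v|+|g|\le\rho$ for some $\rho\in L^\infty([0,T],L^1)$ with $\int_0^Tt^\gamma I(\rho_t)\ud t<\infty$ for all $\gamma>0$.
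\end{definition}

\begin{theorem}\label{main}
Assume $(\mathbb W_r)$, $(\mathbb I)$ and $(\mathbb K)$, and let $X^N$ be approximable solutions. Then the laws of $(\mu_N,\tilde\mu_N)$ are tight on $C([0,T],\cM(\R^d))^2$. Every limit point is almost surely a solution of \eqref{PDE} with initial value $(v_0,g_0)$. In case {\rm(A)} it is almost surely regular.
\end{theorem}

\begin{theorem}\label{unique}
Suppose that $K\in\cL_1$, or that $K$ is the kernel \eqref{BS}. Then \eqref{PDE} has at most one regular solution for each initial value in $\cM(\R^d)^2$. Consequently, under $(\mathbb W_1)$ and $(\mathbb I)$,
\[
\E\sup_{t\le T}\big(\|\mu_N(t)-v_t\|_{\BL}+\|\tilde\mu_N(t)-g_t\|_{\BL}\big)\to0 .
\]
\end{theorem}

The estimate behind case (A) is the following. For $S\subset\{1,\dots,N\}$, let $F_t^S$ be the law of $(X_i(t))_{i\in S}$.

\begin{theorem}\label{marginals}
Let $K$ be as in case {\rm(A)}, and suppose that $\sum_j|m_j|\le M$. There is $C=C(d,T,K,M)$ such that, for every $N$, every initial law, every approximable solution and every nonempty $S$,
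\[
\int_t^TI(F_s^S)\ud s\le C\,|S|\log\frac{eT}t,\qquad 0<t\le T.
\]
\end{theorem}

The dependence on $|S|$ and the logarithmic rate are optimal, since $I(F^S_s)=d|S|/(2s)$ for independent Brownian motions started at fixed points.

\begin{remark}[Comparison with \cite{WZZ}]
In \cite{WZZ}, the exponents of $K_1$ and $\dv K_1$ satisfy $\frac dp+\frac2q+\frac2r\le2$, and those of $K_2$ satisfy $\frac dp+\frac2q+\frac1r\le1$. The inequalities are strict if $q$ or $r$ is infinite. For $r\le2$ these conditions give $K\in\cL_1$, so (A) holds with $K_1=0$. For $r>2$ they give (B). The initial conditions of \cite{WZZ} imply $(\mathbb I)$. Thus Theorems \ref{main} and \ref{unique} cover all the kernels, weights and data of the corresponding theorems there, with a notion of solution adapted to measure data. For $1<\alpha<2$, the ranges of $r$ compare as follows.
\begin{center}
\begin{tabular}{llll}
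\toprule
Kernel & Conclusion & \cite{WZZ} & This paper\\
\midrule
Biot--Savart & convergence & $r\ge3$ & $r=1$\\
$\pm x/|x|^{\alpha}$ & convergence & $r>1/(2-\alpha)$ & $r=1$\\
$\dv K=0$, $|K|\le C|x|^{-1}$ & limit points & $r>2$ & $r=1$\\
$\dv K=0$, $|K|\le C|x|^{-\alpha}$ & limit points & $r>2/(2-\alpha)$ & $r>4/(4-\alpha)$\\
\bottomrule
\end{tabular}
\end{center}
\end{remark}

\begin{remark}[What is not proved]
We do not know whether $r=1$ suffices for the supercritical kernels of case (B). For kernels outside Theorem \ref{unique} we obtain only subsequential limits. We obtain no rate of convergence.
\end{remark}

The vortex model has a long history. Osada \cite{Os86} proved propagation of chaos for bounded initial densities. Fournier, Hauray and Mischler \cite{FHM} introduced the compactness method based on Fisher information, which both \cite{WZZ} and this paper follow. They treated all viscosities, bounded i.i.d.\ circulations, and initial laws with finite entropy and a finite moment. M\'el\'eard \cite{Me} considered measure initial data with a cut-off kernel. Rates were obtained by Jabin and Wang \cite{JW} and, uniformly in time on the torus, by Guillin, Le Bris and Monmarch\'e \cite{GLM}. Feng and Wang \cite{FW} obtained rates on the plane for bounded i.i.d.\ circulations of both signs. These quantitative results need a regular limit and an initial law close to a product in relative entropy. For $L^p$-type kernels with equal weights, see \cite{HRZ,CRT}. To our knowledge, Theorem \ref{vortex} is the first result without cut-off for arbitrary measure data, and it is new even when all circulations are equal.

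\subsection{Difficulties and methodology}
The entropy dissipation of the joint law controls the average over $j$ of the Fisher information in the variable $x_j$. The interaction requires the average with weights $|m_j|$. For $l^1$ weights the first average says little about the second. If $m_j=1/(j\log N)$, for instance, almost all the circulation is carried by $o(N)$ particles.

We therefore order the particles by decreasing weight and consider, for every $k$, the entropy of the $k$ heaviest ones. Their mutual interaction is treated as for the joint law. The remaining particles are lighter, and their effect is bounded by the Fisher information of the marginals of order $l>k$, with coefficients of bounded sum. The resulting hierarchy is strictly triangular. A Gronwall argument in the particle index closes it, however large the total circulation is.

Entropy hierarchies for marginals go back to Lacker \cite{La}, and Lacker, Yeung and Zhou \cite{LYZ} use hierarchies indexed by subsets. S.~Wang \cite{SW} bounds the effect of a singular kernel by the Fisher information of the next marginal. For the vortex model this requires large viscosity, both there and in the local estimates of \cite{FW}. Wang and Zhao \cite{WZ} use incremental entropies for systems whose interaction is triangular by definition. The new point here is that ordering by weight makes the hierarchy of the fully coupled system triangular.

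The second difficulty is that the initial entropy may be infinite. We handle it by Nash's comparison of entropy and first moment \cite{Na}, with constants independent of the dimension. Estimates of Nash type were first applied to vortex systems by Osada \cite{Os85,Os87}. Finally, to pass regularity to the limit we use the conditional random measures introduced for this purpose in \cite{WZZ}.

\subsection{Organization of the paper}
Section \ref{sec:pre} collects functional inequalities and known results. Section \ref{sec:fisher} contains the uniform estimates and the proof of Theorem \ref{marginals}. Section \ref{sec:random} transfers these estimates to limits of empirical measures. The remaining results are proved in Section \ref{sec:limit}.

\section{Preliminaries}\label{sec:pre}

We write $[k]=\{1,\dots,k\}$, $\|\cdot\|_p$ for the norm of $L^p(\R^d)$, $p'$ for the conjugate exponent, and $\Gamma_t$ for the kernel of $e^{t\Delta}$. The cone $\cM_+(\R^d)$ of nonnegative measures is a Polish space under $\|\cdot\|_{\BL}$.

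\subsection{Entropy and Fisher information}
For a probability density $F$ on $\R^n$, let $H(F)=\int F\log F$. Stam's inequality \cite{St,Ca} states that
\begin{equation}\label{stam}
I(F)\ge2\pi e\,n\exp\big(2H(F)/n\big).
\end{equation}
For a finite nonnegative measure $\rho$ we have \cite[Lemma 3.5]{HM}
\begin{equation}\label{var}
I(\rho)=\sup_{\psi\in C_c^1}\big\langle-\dv\psi-\tfrac14|\psi|^2,\rho\big\rangle,
\end{equation}
where $I(\rho)=\infty$ if $\rho$ has no density. In particular, $I$ is convex, positively homogeneous and lower semicontinuous.

If $F^S$ is the law of $(X_i)_{i\in S}$ and $j\in S$, put
\begin{equation}\label{cond}
I_j(F^S):=\int\frac{|\nabla_{x_j}F^S|^2}{F^S}=\E\,I\big(\operatorname{Law}(X_j\mid X_i,\ i\in S\setminus\{j\})\big).
\end{equation}
Then $I(F^S)=\sum_{j\in S}I_j(F^S)$. By convexity,
\begin{equation}\label{mono}
I_j(F^S)\le I_j(F^{S'})\qquad\text{if }j\in S\subset S'.
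\end{equation}

\begin{lemma}\label{sob}
For every probability density $\rho$ on $\R^d$ and $d/2<p\le\infty$,
\[
\|\rho\|_{p'}\le C_pI(\rho)^{\frac d{2p}},\qquad \int|L|\rho\le C\|L\|_{L^{d,\infty}}I(\rho)^{1/2}.
\]
\end{lemma}

\begin{proof}
The first bound is the Gagliardo--Nirenberg inequality for $\sqrt\rho$. For the second, use $\int_E|L|\le C\|L\|_{L^{d,\infty}}|E|^{1-1/d}$ with $E=\{\rho>s\}$. The isoperimetric inequality and the coarea formula give
\[
\int_0^\infty|\{\rho>s\}|^{1-1/d}\ud s\le C\|\nabla\rho\|_1\le CI(\rho)^{1/2}.\qedhere
\]
\end{proof}

\subsection{The kernel}\label{sec:kernel}
Extend $K$ to all times by even periodic reflection. Let $K_\delta$ be its convolution with a smooth mollifier at scale $\delta$, even in $t$, radial in $x$ and supported in $\{|x|\le\delta\}$. Then $K_\delta\in C_b^\infty$, and all norms occurring in $(\mathbb K)$ are bounded uniformly in $\delta$.

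We have $L^{d,\infty}\subset L^p+L^\infty$ for $1\le p<d$. Hence, in case (A), $K\in\cL_\sigma$ for every $\sigma>1$, and we fix $\sigma\in(3/2,2)$. In case (B) we increase $\sigma$ slightly, keeping $\sigma<2$ and $r>4/(4-\sigma)$. Call $(p,q)$ \emph{admissible} if $q<\infty$ and $\frac dp+\frac2q<\sigma$. In both cases there is a finite decomposition
\begin{equation}\label{dec}
K=\sum_lK^l,\qquad K^l\in L^{p_l}_{q_l},\qquad (p_l,q_l)\text{ admissible}.
\end{equation}

\begin{lemma}\label{form}
For every $\eps>0$ there is $h_\eps\ge0$, bounded in $L^1(0,T)$ uniformly in $\delta$, such that for all probability densities $\rho$,
\begin{equation}\label{form1}
\int\big(|\dv K_{1,\delta}|+|K_{2,\delta}|^2\big)(t,z)\,\rho(z)\ud z\le\eps I(\rho)+h_\eps(t).
\end{equation}
In case {\rm(A)} there is also $\kappa>0$, independent of $\delta$, such that
\begin{equation}\label{form2}
\Big(\int|K_\delta(t,z)|\,\rho(z)\ud z\Big)^2\le\kappa\big(I(\rho)+h_1(t)\big).
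\end{equation}
\end{lemma}

\begin{proof}
Let $L\in L^p_q$ with $\frac dp+\frac2q\le2$ and $q<\infty$. Then $\theta=\frac d{2p}<1$ and $\frac1{1-\theta}\le q$. By Lemma \ref{sob} and Young's inequality,
\[
\int|L_t|\rho\le\eps I(\rho)+C_\eps\|L_t\|_p^{1/(1-\theta)}.
\]
Applying this to the summands of $\dv K_{1,\delta}$ and to the squares of the summands of $K_{2,\delta}$ gives \eqref{form1}. For \eqref{form2}, use the second bound of Lemma \ref{sob} for $K_{1,\delta}$, and Cauchy--Schwarz and \eqref{form1} for $K_{2,\delta}$.
\end{proof}

Since $I$ is invariant under translations and reflections, these bounds also hold with the kernels evaluated at $z-x$ or $x-z$, uniformly in $x$.

\subsection{Known results for the Biot--Savart kernel}

\begin{theorem}\label{known}
Let $K$ be the kernel \eqref{BS}.
\begin{enumerate}
\item[(a)] {\rm(\cite{Os85}; see \cite[Theorem 2.10]{FHM}.)} For arbitrary real weights and distinct initial points, \eqref{IPS} has a unique strong solution, and almost surely no two particles collide.
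\item[(b)] {\rm(\cite[Theorems 1.1 and 1.2]{GG}.)} For $v_0\in\cM(\R^2)$ and $0<T\le\infty$, the vorticity equation has exactly one mild solution $v\in C((0,T),L^1\cap L^\infty)$ that is bounded in $L^1$ and tends to $v_0$ against $C_0(\R^2)$ as $t\to0$. Moreover, with $\alpha=v_0(\R^2)$, we have $\|v_t-\alpha\Gamma_t\|_1\to0$ as $t\to\infty$ \cite{GW}. If $v_0=\alpha\delta_0$, then $v_t=\alpha\Gamma_t$.
\item[(c)] {\rm(\cite{Os87,CL}; see \cite[Sections 2.1 and 3]{GG}.)} For this solution, $u=K*v$ is smooth for $t>0$, $\|u_t\|_\infty\le Ct^{-1/2}$ and $\|v_t\|_\infty\le Ct^{-1}$. The fundamental solution $G(x,t;y,s)$ of $\partial_t+u\cdot\nabla-\Delta$ extends to $s=0$. It is a probability density in $x$, it is uniformly H\"older continuous on $\{t-s\ge\eps\}$ for each $\eps>0$, and
\[
G(x,t;y,s)\le C(t-s)^{-1}e^{-|x-y|^2/(8(t-s))}.
\]
\end{enumerate}
\end{theorem}

The kernel \eqref{BS} is harmonic away from the origin, so $K_\delta=K$ on $\{|x|>\delta\}$. By (a), almost surely $X^{N,\delta}=X^N$ on $[0,T]$ for all small $\delta$. The strong solution is therefore the only approximable solution.

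\section{Uniform Fisher information}\label{sec:fisher}

Until the end of Section \ref{sec:nash} we work with the kernel $K_\delta$, omit the subscript $\delta$, and start from deterministic points $x_1,\dots,x_N$. The drift is smooth and bounded with all its derivatives. Hence, locally uniformly in $t>0$, the marginals $F^S_t$ have two-sided Gaussian bounds and their derivatives have Gaussian upper bounds. Together with the elementary inequality $|\nabla F(x)|^2\le CF(x)\sup_{B(x,1)}(F+|\nabla^2F|)$ for $F\ge0$, this justifies the entropy computations below.

Fix numbers $a_j\ge|m_j|$ with $1\le\sum_ja_j\le M$. In case (B), assume also that $a_j\ge1/N$ and $\frac1N\sum_j(Na_j)^r\le M$. Relabel the particles so that
\[
a_1\ge a_2\ge\dots\ge a_N\ge a_{N+1}:=0.
\]
Constants may depend on $d,T,K,M,r$ and on Lebesgue exponents. They never depend on $N$, $\delta$ or the initial points. The letter $h$ denotes a nonnegative function of time whose $L^1$ norm is bounded by such a constant. Put
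\[
J_j=I_j(F^{[j]}),\qquad D_k=\frac1kI(F^{[k]}),\qquad \pi_k=k(a_k-a_{k+1})\ge0.
\]
Summation by parts gives $\sum_k\pi_k=\sum_ja_j\in[1,M]$. By \eqref{mono}, $\sum_{j\le l}J_j\le lD_l$. Therefore, for $0\le k\le N$,
\begin{equation}\label{abel}
\sum_{j>k}a_jJ_j=\sum_{l>k}(a_l-a_{l+1})\sum_{k<j\le l}J_j\le\sum_{l>k}\pi_lD_l.
\end{equation}

\subsection{A triangular hierarchy}

\begin{lemma}\label{hier}
In case {\rm(A)}, for $1\le k\le N$ and $t>0$,
\begin{equation}\label{tri}
\frac1k\frac{\mathrm d}{\mathrm dt}H(F^{[k]})\le-\frac12D_k+\kappa M\sum_{l>k}\pi_lD_l+h.
\end{equation}
In case {\rm(B)} the same inequality holds for $k=N$, where the sum is empty.
\end{lemma}

\begin{proof}
Let $S=[k]$ and $X_S=(X_i)_{i\in S}$. The marginal $F^S$ solves
\[
\partial_tF^S=\Delta F^S-\sum_{i\in S}\dv_{x_i}\big((b_i^{\rm in}+b_i^{\rm out})F^S\big),
\]
where, as functions of $X_S$,
\[
b_i^{\rm in}=\sum_{j\le k,\ j\ne i}m_jK(X_i-X_j),\qquad b_i^{\rm out}=\sum_{j>k}m_j\,\E[K(X_i-X_j)\mid X_S].
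\]
Thus
\[
\frac{\mathrm d}{\mathrm dt}H(F^S)=-I(F^S)+\sum_{i\in S}\int(b_i^{\rm in}+b_i^{\rm out})\cdot\nabla_{x_i}F^S.
\]

In the inner term, integrate by parts for $K_1$ and use Young's inequality for $K_2$. Then apply \eqref{form1} to the conditional law of $X_i$ given the other particles of $S$. This gives
\begin{align*}
\int b_i^{\rm in}\cdot\nabla_{x_i}F^S
&\le\sum_{j\le k,\ j\ne i}|m_j|\Big(\frac{I_i(F^S)}{8M}+\E\big(|\dv K_1|+2M|K_2|^2\big)(X_i-X_j)\Big)\\
&\le\frac18I_i(F^S)+(M+2M^2)\big(\eps I_i(F^S)+h_\eps\big).
\end{align*}
We choose $\eps$ so that $(M+2M^2)\eps=1/8$.

The outer term vanishes if $k=N$, and is always at most $\frac14I_i(F^S)+\E|b_i^{\rm out}|^2$. In case (A), apply \eqref{form2} to the conditional law of $X_j$ given $X_S$. With Cauchy--Schwarz and \eqref{cond},
\[
\E|b_i^{\rm out}|^2\le M\sum_{j>k}|m_j|\,\E\big|\E[K(X_i-X_j)\mid X_S]\big|^2
\le\kappa M\sum_{j>k}a_j\big(I_j(F^{S\cup\{j\}})+h_1\big).
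\]
Since $S\cup\{j\}\subset[j]$, we have $I_j(F^{S\cup\{j\}})\le J_j$. Now use \eqref{abel}, sum over $i\in S$ and divide by $k$.
\end{proof}

The coefficient $\kappa M$ need not be small. What matters is that only indices $l>k$ occur in \eqref{tri} and that $\sum_l\pi_l\le M$.

\begin{lemma}\label{close}
There is a probability vector $(\lambda_k)_{k\le N}$, independent of time, such that
\[
\cH=\sum_k\frac{\lambda_k}kH(F^{[k]}),\qquad \cD=\sum_k\lambda_kD_k
\]
satisfy
\begin{equation}\label{diss}
\cH'\le-\tfrac14\cD+h,\qquad\text{and}\qquad\sum_{k\ge i}\frac{\lambda_k}k\le Ca_i\quad\text{for all }i.
\end{equation}
In case {\rm(B)}, $\cD=D_N$. In case {\rm(A)},
\begin{equation}\label{weighted}
\sum_ja_jJ_j\le\sum_k\pi_kD_k\le C\cD.
\end{equation}
\end{lemma}

\begin{proof}
In case (B), take $\lambda_N=1$. In case (A), let $\beta=4\kappa M$, $P_0=1$, $P_k=\prod_{l\le k}(1+\beta\pi_l)$ and
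\[
\lambda_k=\frac{P_k-P_{k-1}}{P_N-1}=\frac{\beta\pi_kP_{k-1}}{P_N-1}.
\]
Since $1\le P_k\le e^{\beta M}$ and $P_N-1\ge\beta$, we have $\beta e^{-\beta M}\pi_k\le\lambda_k\le e^{\beta M}\pi_k$. The lower bound and \eqref{abel} give \eqref{weighted}. The upper bound and the identity $\sum_{k\ge i}\pi_k/k=a_i$ give the second part of \eqref{diss}. Finally,
\[
\kappa M\sum_k\lambda_k\sum_{l>k}\pi_lD_l=\kappa M\sum_l\pi_l\frac{P_{l-1}-1}{P_N-1}D_l\le\frac{\kappa M}\beta\cD=\frac14\cD.
\]
Multiplying \eqref{tri} by $\lambda_k$ and summing proves the first part of \eqref{diss}.
\end{proof}

\begin{lemma}\label{pair}
If $d/p<\sigma$, then for every $L\in L^p(\R^d)$ and $t>0$,
\[
\sum_{i\ne j}a_ia_j\,\E|L(X_i-X_j)|\le C\|L\|_p\,\cD^{\frac d{2p}}.
\]
\end{lemma}

\begin{proof}
Let $\theta=\frac d{2p}$ and $A_j=a_1+\dots+a_j$. For $i<j$, condition on $X_1,\dots,X_{j-1}$. Lemma \ref{sob} and Jensen's inequality give $\E|L(\pm(X_i-X_j))|\le C\|L\|_pJ_j^\theta$. It remains to show that $\sum_ja_jA_jJ_j^\theta\le C\cD^\theta$.

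In case (A) this follows from $A_j\le M$, H\"older's inequality and \eqref{weighted}.

In case (B), H\"older's inequality gives $A_j\le C(j/N)^{1-1/r}$, and monotonicity gives $a_j\le A_j/j$. Hence $Na_jA_j\le C(j/N)^{1-2/r}$, and
\[
\sum_ja_jA_jJ_j^\theta\le C\Big(\frac1N\sum_j(j/N)^{\frac{1-2/r}{1-\theta}}\Big)^{1-\theta}\Big(\frac1N\sum_jJ_j\Big)^\theta.
\]
The first factor is bounded because $\theta<\sigma/2<2-2/r$. The second is at most $\cD^\theta$.
\end{proof}

\subsection{Generation of entropy}\label{sec:nash}

\begin{proposition}\label{apriori}
For $0<t\le T$ and admissible $(p,q)$,
\begin{gather}
\int_t^T\cD\ud s\le C\log\frac{eT}t,\qquad \sum_ia_i\,\E|X_i(t)-x_i|\le C,\label{fisher}\\
\sum_{i\ne j}a_ia_j\,\E\int_0^T|L(s,X_i-X_j)|\ud s\le C\|L\|_{L^p_q}.\label{krylov}
\end{gather}
\end{proposition}

\begin{proof}
Let $Z=1+\sup_{t\le T}\sum_ia_i\E|X_i(t)-x_i|$. This is finite because the drift is bounded.

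We first bound $\cH$ from above. By \eqref{stam}, $D_k\ge2\pi ed\exp\big(\frac2{dk}H(F^{[k]})\big)$, so Jensen's inequality gives $\cD\ge2\pi ed\,e^{2\cH/d}$. By \eqref{diss}, the function $y=\cH-\int_0^th$ satisfies $y'\le-ce^{2y/d}$ with $c=\pi ed/2$. That is, $(e^{-2y/d})'\ge2c/d$ on $(0,T]$. Hence
\[
\cH(t)\le-\frac d2\log t+C.
\]

For a lower bound, use that the relative entropy of $F^{[k]}$ with respect to the probability density proportional to $\prod_{i\le k}e^{-|y_i-x_i|/Z}$ is nonnegative. This gives
\[
\frac1kH(F_t^{[k]})\ge-C-d\log Z-\frac1{kZ}\sum_{i\le k}\E|X_i(t)-x_i|.
\]
Average with the weights $\lambda_k$ and use the second part of \eqref{diss}. We get $\cH\ge-C-d\log Z$. Integrating the first part of \eqref{diss} now yields
\begin{equation}\label{logZ}
\int_t^T\cD\ud s\le C\Big(\log\frac{eT}t+\log Z\Big).
\end{equation}

Let $(p,q)$ be admissible, $\theta=\frac d{2p}$ and $\gamma=1-\theta-\frac1q>0$. Apply Lemma \ref{pair}, and then H\"older's inequality and \eqref{logZ} on each interval $[2^{-n-1}T,2^{-n}T]$. The left side of \eqref{krylov} is at most
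\begin{equation}\label{dyadic}
C\|L\|_{L^p_q}\sum_{n\ge0}2^{-n\gamma}(1+n+\log Z)^\theta\le C\|L\|_{L^p_q}(1+\log Z).
\end{equation}
Take for $L$ the mollified summands in \eqref{dec}. Since $|m_j|\le a_j$, the equation \eqref{IPS} gives $Z\le C(1+\log Z)$. Thus $Z\le C$, and \eqref{logZ} and \eqref{dyadic} are the claimed bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{marginals}]
Consider first the mollified system with deterministic initial points. Choose $a_j=|m_j|+\mathbf 1_S(j)/|S|$, and let $k$ be the largest index of $S$ after relabelling. Then $S\subset[k]$ and $a_k\ge1/|S|$. By \eqref{mono} and \eqref{weighted},
\[
\frac{I(F^S)}{|S|}\le a_kI(F^{[k]})\le\sum_{l\ge k}(a_l-a_{l+1})I(F^{[l]})\le C\cD.
\]
Now apply \eqref{fisher}. Convexity of $I$ extends the bound to random initial positions. Lower semicontinuity and Fatou's lemma extend it to approximable solutions.
\end{proof}

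\subsection{Removing the regularization}
From now on $K$ denotes the singular kernel again. For random initial positions we apply Proposition \ref{apriori} conditionally on $X^N(0)$.

\begin{lemma}\label{cut}
Consider the finite nonnegative measures $\Lambda$ on $[0,T]\times\R^d$ that satisfy
\begin{equation}\label{class}
\int|L|\ud\Lambda\le C_{p,q}\|L\|_{L^p_q}\ \text{ for admissible }(p,q),\qquad \Lambda(\mathrm dt,\{|z|>R\})\le\tau(R)\ud t,
\end{equation}
for given constants $C_{p,q}$ and a given function $\tau$ with $\tau(R)\to0$ as $R\to\infty$. This class is closed under weak limits, and
\[
\omega(\eta):=\sup_\Lambda\int|K_\eta-K|\ud\Lambda\to0\qquad\text{as }\eta\to0.
\]
\end{lemma}

\begin{proof}
The first bound passes to a weak limit for continuous test functions. By duality, the limit has a density and satisfies the bound for all $L$. The second bound passes to the limit by the portmanteau theorem.

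Now use \eqref{dec}. If $p_l<\infty$, then $K^l_\eta\to K^l$ in $L^{p_l}_{q_l}$. If $p_l=\infty$, choose $p<\infty$ such that $(p,q_l)$ is admissible. Then $(K^l_\eta-K^l)\mathbf 1_{|z|\le R}\to0$ in $L^p_{q_l}$ for each $R$, while the region $|z|>R$ contributes at most $C\tau(R)\|K^l\|_{L^\infty_1}$.
\end{proof}

\begin{proposition}\label{exist}
Under $(\mathbb K)$, for every $N$, all weights and every initial law, approximable solutions exist. Each of them is a weak solution of \eqref{IPS}.
\end{proposition}

\begin{proof}
Here constants may depend on $N$ and on the initial law. Take $a_j=|m_j|+1/N$. By Proposition \ref{apriori}, the measures $\mathrm dt\sum_{i\ne j}\PP(X_i^{N,\delta}(t)-X_j^{N,\delta}(t)\in\mathrm dz)$ satisfy \eqref{class} uniformly in $\delta$. Hence
\begin{equation}\label{approxSDE}
\E\sup_{t\le T}\Big|X_i^{N,\delta}(t)-X_i(0)-\sqrt2B_i(t)-\sum_{j\ne i}m_j\int_0^tK_\eta(s,X_i^{N,\delta}-X_j^{N,\delta})\ud s\Big|\le C(\omega(\eta)+\omega(\delta)).
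\end{equation}
Since $K_\eta$ is bounded, $(X^{N,\delta_n},B)$ is tight whenever $\delta_n\to0$. In any limit $(X,B)$, the process $B$ is a Brownian motion for the joint filtration, and \eqref{approxSDE} holds with right side $C\omega(\eta)$. Lemma \ref{cut} also applies to the limit, so we may let $\eta\to0$ and obtain \eqref{IPS}.
\end{proof}

\section{Regularity of the limiting random measures}\label{sec:random}

In this section and in Sections \ref{sec:tight} and \ref{sec:ident} we assume the hypotheses of Theorem \ref{main}. Given approximable solutions $X^N$, choose $\delta_N\le1/N$ so that the laws of $X^{N,\delta_N}$ and $X^N$ are within Prokhorov distance $1/N$ for the norm $\max_i\sup_t|X_i(t)|$. Weighted empirical measures are Lipschitz functions of the paths for this norm, uniformly in $N$. It therefore suffices to prove Theorem \ref{main} for $X^{N,\delta_N}$, which we now denote by $X$.

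We use Section \ref{sec:fisher} with $a_j=c_j+1/N$, conditionally on $X(0)$. Put
\[
\nu_N(t)=\sum_jc_j\delta_{X_j(t)},\qquad \eps_N^2=\sum_jc_j^2\le M\max_jc_j\to0.
\]

\begin{lemma}\label{reg}
Suppose that $\nu_N$ converges in law to $\rho$ in $C([0,T],\cM_+(\R^d))$ along a subsequence. Then almost surely $\rho_t$ has a density for a.e.\ $t$. In case {\rm(A)}, $\E\int_0^Tt^\gamma I(\rho_t)\ud t<\infty$ for every $\gamma>0$.
\end{lemma}

\begin{proof}
Fix $t>0$. Following \cite[Section 4]{WZZ}, let $f_j$ be the conditional law of $X_j(t)$ given $X(0)$ and $X_1(t),\dots,X_{j-1}(t)$, and put $\bar\nu_N=\sum_jc_jf_j$. For bounded $\varphi$, the terms $\varphi(X_j(t))-\langle\varphi,f_j\rangle$ are martingale differences in $j$. Hence
\[
\E|\langle\varphi,\nu_N(t)-\bar\nu_N\rangle|^2\le\|\varphi\|_\infty^2\eps_N^2.
\]
Let $\Phi(\mu)=\sup_{n\ge1}\langle\varphi_n,\mu\rangle$, where the $\varphi_n$ are bounded and continuous and $\varphi_1=0$. Let $\Phi_n$ be the maximum of the first $n$ terms. Then
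\[
\E\Phi_n(\rho_t)=\lim_N\E\Phi_n(\nu_N(t))=\lim_N\E\Phi_n(\bar\nu_N)\le\liminf_N\sum_jc_j\E\Phi(f_j).
\]
By monotone convergence, $\E\Phi(\rho_t)$ satisfies the same upper bound.

In case (A), take $\Phi=I$, using a countable dense family in \eqref{var}. By \eqref{weighted}, $\sum_jc_j\E I(f_j)\le C\,\E\cD(t)$. Fatou's lemma and \eqref{fisher} give $\E\int_t^TI(\rho_s)\ud s\le C\log(eT/t)$. Multiply by $t^{\gamma-1}$ and integrate.

In case (B), take $\Phi=\|\cdot\|_{p'}$, with $p<\infty$ so large that $\theta=\frac d{2p}\le1-\frac1r$. Lemma \ref{sob} and H\"older's inequality give
\[
\sum_jc_j\E\|f_j\|_{p'}\le C\,\E\sum_jc_jJ_j^\theta\le C\,\E\cD^\theta.
\]
Thus $\E\int_t^T\|\rho_s\|_{p'}\ud s<\infty$ for every $t>0$.
\end{proof}

\section{Mean-field limits}\label{sec:limit}

\subsection{Tightness}\label{sec:tight}
Define
\[
\Lambda_N(\mathrm dt,\mathrm dz)=\mathrm dt\sum_{i\ne j}c_ic_j\,\PP(X_i(t)-X_j(t)\in\mathrm dz).
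\]
These measures satisfy \eqref{class} uniformly in $N$. The first bound is \eqref{krylov}. The second follows from $(\mathbb I)$ and the moment bound in \eqref{fisher}.

Let $\operatorname{osc}_s$ denote the modulus of continuity of a path at scale $s$. Replacing $K_{\delta_N}$ by $K_\eta$ in the drift gives
\[
\sum_ic_i\,\E\operatorname{osc}_s(X_i)\le M^2s\|K_\eta\|_\infty+\omega(\eta)+\omega(\delta_N)+\sqrt2M\,\E\operatorname{osc}_s(B_1).
\]
Let $N\to\infty$, then $s\to0$, then $\eta\to0$. Together with $(\mathbb I)$, this shows that the mean measures of $Q_N=\sum_ic_i\delta_{X_i(\cdot)}$ are tight on path space. Consequently the laws of any random nonnegative measures dominated by $Q_N$ are tight.

We apply this to the four path measures with weights $m_i^\pm$ and $\tilde m_i^\pm$. Taking time marginals is a continuous map into $C([0,T],\cM_+(\R^d))$. Hence $(\mu_N,\tilde\mu_N,\nu_N)$ is tight. Each limit point $(v,g,\rho)$ satisfies $|v_t|+|g_t|\le\rho_t$ and $\rho_t(\R^d)\le M$, and $(v,g)$ starts from $(v_0,g_0)$.

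\subsection{Identification of the limits}\label{sec:ident}

\begin{proof}[Proof of Theorem \ref{main}]
Work along a subsequence converging in law to $(v,g,\rho)$. The diagonal terms omitted from $\Lambda_N$ have mass $T\eps_N^2\to0$. So $\Lambda_N$ converges weakly to the measure $\Lambda$ given by
\[
\int L\ud\Lambda=\E\int_0^T\!\!\iint L(t,x-y)\,\rho_t(\mathrm dx)\rho_t(\mathrm dy)\ud t.
\]
By Lemma \ref{cut}, $\Lambda$ satisfies \eqref{class}. In particular $\int|K|\ud\Lambda<\infty$. With Lemma \ref{reg}, this gives all the integrability and regularity properties required in the theorem.

It remains to check the equations. For $\varphi\in C_c^\infty(\R^d)$ and a kernel $L$, let
\[
\mathcal E_L(v,g)=\sup_{t\le T}\Big|\langle\varphi,g_t-g_{t=0}\rangle-\int_0^t\big\langle\Delta\varphi+\nabla\varphi\cdot L_s*v_s,\ g_s\big\rangle\ud s\Big|.
\]
Apply It\^o's formula to $\langle\varphi,\tilde\mu_N\rangle$. The martingale is $\sqrt2\sum_i\tilde m_i\int\nabla\varphi(X_i)\cdot\mathrm dB_i$, and its supremum has $L^2$ norm at most $C_\varphi\eps_N$. Replacing $K_{\delta_N}$ by $K_\eta$ and adding the diagonal terms, we obtain
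\[
\E\,\mathcal E_{K_\eta}(\mu_N,\tilde\mu_N)\le C_\varphi\big(\eps_N+\omega(\delta_N)+\omega(\eta)+\|K_\eta\|_\infty\eps_N^2\big).
\]
The functional $\mathcal E_{K_\eta}$ is bounded and continuous on pairs of total variation at most $M$. Hence $\E\,\mathcal E_{K_\eta}(v,g)\le C_\varphi\omega(\eta)$. Using \eqref{class} for $\Lambda$, we get $\E\,\mathcal E_K(v,g)\le C_\varphi\omega(\eta)$ for every $\eta$, so $\mathcal E_K(v,g)=0$ almost surely.

A countable dense family of test functions gives the equation for $g$. The same argument with $m_i$ in place of $\tilde m_i$ gives the equation for $v$.
\end{proof}

\subsection{Uniqueness}
For a solution $(v,g)$ and $f\in\{v,g\}$, the flux $fK*v$ is integrable. Uniqueness for the heat equation gives
\begin{equation}\label{duh}
f_t=\Gamma_{t-s}*f_s-\int_s^t\nabla\Gamma_{t-\tau}*(f_\tau\,K*v_\tau)\ud\tau,\qquad0\le s<t\le T.
\end{equation}
We use the bound $\|\nabla\Gamma_t\|_{p'}\le Ct^{-\frac12-\frac d{2p}}$ and the Hardy--Littlewood--Sobolev (HLS) inequality. Lemma \ref{sob} applies to $\rho_t$ with constants depending on its mass.

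\begin{proof}[Proof of Theorem \ref{unique}]
Both kinds of kernel belong to case (A). The convergence statement therefore follows from uniqueness and Theorem \ref{main}, since convergence in law to a constant is convergence in probability and the measures are bounded.

\emph{Kernels in $\cL_1$.} Write $K=\sum_lK^l$ with $K^l\in L^{p_l}_{q_l}$. After decreasing $q_l$ we may assume $\frac1{q_l}=\frac12-\frac d{2p_l}>0$. Put
\[
k_l(t)=\|K^l_t\|_{p_l},\qquad \Psi_f(t)=\sum_lk_l(t)\|f_t\|_{p_l'}.
\]
If $f$ is a component of a regular solution, Lemma \ref{sob} and Young's inequality give
\[
\Psi_f\le C\Big(I(\rho)^{1/2}+\sum_lk_l^{q_l/2}\Big)\in L^{3/2}(0,T).
\]
Let $(v^1,g^1)$ and $(v^2,g^2)$ be regular solutions with the same initial value, and let $f=v^1-v^2$. The difference of the fluxes is $v^1K*f+fK*v^2$. Its $L^1$ norm is at most $C\Psi_f$, because $v^1$ and $v^2$ are bounded in $L^1$. By \eqref{duh},
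\[
\Psi_f(t)\le C\sum_lk_l(t)\int_0^t(t-s)^{\frac1{q_l}-1}\Psi_f(s)\ud s.
\]
Since $1/q_l<2/3$, the HLS and H\"older inequalities yield
\[
\|\Psi_f\|_{L^{3/2}(0,\tau)}\le C\sum_l\|k_l\|_{L^{q_l}(0,\tau)}\,\|\Psi_f\|_{L^{3/2}(0,\tau)}.
\]
Thus $\Psi_f=0$ on a short interval, and on $[0,T]$ after finitely many steps. The fluxes then agree, so $v^1=v^2$. The same argument applies to $f=g^1-g^2$, whose flux is $fK*v^1$.

\emph{The Biot--Savart kernel.} Let $(v,g)$ be regular, $u=K*v$ and $f\in\{v,g\}$. We first show that
\begin{equation}\label{smooth}
f\in C((0,T],L^1\cap L^\infty).
\end{equation}
Fix $s_0>0$. By Lemma \ref{sob}, $U(t)=\|u_t\|_\infty$ belongs to $L^2(s_0,T)$ and $n(t)=\|f_t\|_{3/2}$ belongs to $L^3(s_0,T)$. For $s>s_0$ with $n(s)<\infty$, \eqref{duh} gives
\[
n\le n(s)+\mathcal Tn,\qquad \mathcal Tn(t)=C\int_s^t(t-\tau)^{-1/2}U(\tau)n(\tau)\ud\tau.
\]
For $2<m<\infty$, the H\"older and HLS inequalities show that the positive operator $\mathcal T$ has norm at most $C_m\|U\|_{L^2(s,s+\eta)}$ on $L^m(s,s+\eta)$. Given $m$, choose $\eta$, independently of $s$, so that $\mathcal T$ is a contraction on both $L^3$ and $L^m$. Iteration gives $n\le\sum_{k\ge0}\mathcal T^k[n(s)]\in L^m(s,s+\eta)$. Hence $f\in L^m_{\rm loc}((0,T],L^{3/2})$ for all $m<\infty$.

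By HLS, $\|u_t\|_6\le C\|v_t\|_{3/2}$. So $uf\in L^m_{\rm loc}((0,T],L^{6/5})$ for all $m<\infty$. Convolution with $\nabla\Gamma_t$ maps $L^{6/5}$ to $L^{5/2}$ with norm $Ct^{-14/15}$, and \eqref{duh} gives $f\in L^\infty_{\rm loc}((0,T],L^{5/2})$. It follows that $u\in L^\infty_{\rm loc}((0,T],L^\infty)$. Convolution with $\nabla\Gamma_t$ maps $L^{5/2}$ to $L^\infty$ with norm $Ct^{-9/10}$, so one more use of \eqref{duh} proves \eqref{smooth}.

By \eqref{smooth}, $v$ is the unique solution of Theorem \ref{known}(b). With $G$ as in Theorem \ref{known}(c), we have $g_t(x)=\int G(x,t;y,s)g_s(y)\ud y$ for $0<s<t$. As $s\to0$, $G(x,t;\cdot,s)$ converges uniformly to $G(x,t;\cdot,0)\in C_0(\R^2)$. Therefore $g_t(x)=\int G(x,t;y,0)\,g_0(\mathrm dy)$, which determines $g$.
\end{proof}

\subsection{The stochastic vortex model}

\begin{proof}[Proof of Theorem \ref{vortex}]
A weakly convergent sequence of signed measures is bounded in total variation and uniformly tight \cite[Theorem 8.6.2]{Bo}. Since the initial points are distinct, $|\mu_N(0)|=\sum_j|m_j|\delta_{X_j(0)}$. Hence $\sum_j|m_j|\le M$ for some $M$, and $(\mathbb I)$ holds with $\tilde m_j=0$. The convergence in $\|\cdot\|_{\BL}$ required there follows from tightness and the Arzel\`a--Ascoli theorem. Thus (i) implies (ii) by Theorem \ref{unique}. Clearly (ii) implies (iii).

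Assume (iii). Let $\varphi$ be the cosine or the sine of the first coordinate. By It\^o's formula,
\[
\langle\varphi,\mu_N(t)\rangle=\langle\varphi,\mu_N(0)\rangle+V_t^\varphi+W_t^\varphi,
\]
where $W^\varphi$ is a martingale. Since $K$ is odd,
\[
\frac{\mathrm d}{\mathrm dt}V^\varphi_t=\langle\Delta\varphi,\mu_N\rangle+\frac12\sum_{i\ne j}m_im_j\big(\nabla\varphi(X_i)-\nabla\varphi(X_j)\big)\cdot K(X_i-X_j).
\]
This is bounded in absolute value by $C_0=M+M^2$. Therefore
\[
(\E|W_t^\varphi|^2)^{1/2}\le\big(\operatorname{Var}\langle\varphi,\mu_N(t)\rangle\big)^{1/2}+C_0t.
\]
The quadratic variations of the two martingales add up to exactly $2t\sum_jm_j^2$. So (iii) gives $\limsup_N\sum_jm_j^2\le C_0^2t$ for every small $t>0$, and (i) follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(a) It suffices to prove convergence along any subsequence of $N$ and any times $t_N$ that are either bounded or tend to infinity. All the arguments above apply along subsequences. Bounded times are covered by Theorem \ref{vortex}, because $\mathcal R_\lambda$ does not increase $\|\cdot\|_{\BL}$ for $\lambda\ge1$.

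Suppose $t_N\to\infty$, and put $\lambda_N=\sqrt{1+t_N}$. The processes $X_j(\lambda_N^2\,\cdot)/\lambda_N$ form a vortex system with the same circulations. By tightness of $|\mu_N(0)|$, its initial empirical measure converges weakly to $\alpha\delta_0$, where $\alpha=v_0(\R^2)$. Apply Theorem \ref{vortex} to this system at the times $t_N/\lambda_N^2\to1$. We get $\E\|\mathcal R_{\lambda_N}\mu_N(t_N)-\alpha\Gamma_1\|_{\BL}\to0$. By Theorem \ref{known}(b), also $\mathcal R_{\lambda_N}v_{t_N}\to\alpha\Gamma_1$ in $L^1$.

(b) Let $i$ be one of the chosen indices, let $b_i$ be the drift of $X_i$, and put $u=K*v$. Use \eqref{krylov} with $a_j=|m_j|+\mathbf 1_{j=i}$, $p=3/2$ and $q$ large. By Fatou's lemma it holds for the unregularized system. Since $K_\eta(0)=0$, it gives
\[
\E\int_0^T|b_i-K_\eta*\mu_N(X_i)|\ud t\le C\|K-K_\eta\|_{3/2}.
\]
Moreover,
\[
\|K_\eta*(\mu_N-v)\|_\infty\le C_\eta\|\mu_N-v\|_{\BL},\qquad \|(K_\eta-K)*v_t\|_\infty\le C\|K-K_\eta\|_{3/2}\,t^{-2/3}.
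\]
Letting $N\to\infty$ and then $\eta\to0$ shows that $\E\int_0^T|b_i-u(t,X_i)|\ud t\to0$.

The field $u$ is continuous for $t>0$ and $|u|\le Ct^{-1/2}$. So the chosen paths are tight, and every limit $(Y_1,\dots,Y_n)$ solves the stated equations with independent Brownian motions. After any time $s>0$ the drift is smooth and bounded, so the limit is a Markov process whose transition density is the product of $n$ copies of $G$. Let $s\to0$ and use the continuity of $G$ and Scheff\'e's lemma. The finite-dimensional distributions are those of $n$ independent processes with transition density $G$, started at $y_1,\dots,y_n$. This identifies the limit.
\end{proof}

\end{document}
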